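\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\def\g{\mathfrak{g}}
\def\u{\mathfrak{u}}
\def\h{\mathfrak{h}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\hcx{\{J_\alpha\}}
\def\ad{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hypercomplex almost abelian Lie algebras by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Andrada--Barberis characterization of hypercomplex almost abelian Lie algebras. The graph of the adjoint action on the abelian ideal has dimension $4n-1$, and each of the three complex structures enlarges it by at most one dimension. Its quaternionic span therefore has dimension $4n$ and is the graph of a quaternionic linear map. The characterization and the flatness of the Obata connection are read off from this map. We also prove, without Whitt's classification, that compact flat hyper-K\"ahler $8$-manifolds are almost abelian solvmanifolds.
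\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex structure on a manifold consists of three complex structures which multiply like the imaginary quaternion units. It is parallel for exactly one torsion-free connection, the Obata connection \cite{Ob}. For left invariant structures on a Lie group, both objects can be studied on the Lie algebra. Classifications were obtained in this way in dimension $4$ by Barberis \cite{Bar}, and for nilpotent groups of dimension $8$ by Dotti and Fino \cite{DF}.

In arbitrary dimension, Andrada and Barberis \cite[Theorem 3.2]{AB} described all hypercomplex structures on almost abelian Lie algebras, that is, on Lie algebras with an abelian ideal $\u$ of codimension one. Their theorem underlies the classifications in \cite{AB,AB2}; see also \cite{LT}. Its proof introduces a hyperhermitian metric and applies the structure lemma for Hermitian almost abelian Lie algebras \cite{LRV,AO} to each of the three complex structures. The three resulting normal forms are then reconciled by further Nijenhuis and orthogonality computations.

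A second proof is due to Freibert \cite{Fr2}, as part of a general theory of torsion-free $H$-structures. He expresses the result by saying that the adjoint action on $\u$ is the restriction of a quaternionic linear map. He obtains it from a theorem on totally real linear Lie algebras, by analysing a space of compatible connections and the first prolongation of an associated tableau.

The purpose of this note is to produce that quaternionic linear map directly, by counting the dimension of the quaternionic span of a graph. The Nijenhuis tensor is evaluated once, and the only other ingredient is that quaternionic subspaces have real dimension divisible by $4$. No metric, connection or prior result on complex structures is used. The theorem belongs to \cite{AB} and its formulation as an extension property to \cite{Fr2}; our contribution is the proof.

In \S\ref{prelim} we fix the notation. In \S\ref{main} we prove the characterization (Theorem \ref{char}), followed by its converse and the flatness of the Obata connection (Proposition \ref{obata}). In \S\ref{eight} we recover the two theorems of \cite{AB} on dimension $8$: the list of Lie algebras (Corollary \ref{list}) and the realization of compact flat hyper-K\"ahler manifolds as solvmanifolds (Theorem \ref{flat}).

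\section{Preliminaries}\label{prelim}

\subsection{Hypercomplex structures and quaternionic subspaces}
Let $V$ be a finite-dimensional real vector space with endomorphisms $J_1,J_2,J_3$ such that
\begin{equation}\label{quat}
J_1^2=J_2^2=J_3^2=-I,\qquad J_1J_2=-J_2J_1=J_3 .
\end{equation}
A subspace is \emph{quaternionic} if it is stable under every $J_\al$. It is then a vector space over $\H$, so its real dimension is a multiple of $4$. All dimensions below are real. For any subspace $E\subset V$,
\[
\H E:=E+J_1E+J_2E+J_3E \qquad\text{and}\qquad E\cap J_1E\cap J_2E\cap J_3E
\]
are, respectively, the smallest quaternionic subspace containing $E$ and the largest one contained in $E$. An endomorphism of $V$ is \emph{$\H$-linear} if it commutes with every $J_\al$. Equivalently, its graph is a quaternionic subspace of $V\oplus V$, where $J_\al(x,y)=(J_\al x,J_\al y)$.

When $V=\g$ is a Lie algebra, $\hcx$ is a \emph{hypercomplex structure} if, in addition to \eqref{quat}, the Nijenhuis tensor
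\begin{equation}\label{nij}
N_J(x,y)=[x,y]+J[Jx,y]+J[x,Jy]-[Jx,Jy]
\end{equation}
vanishes for $J=J_1,J_2,J_3$.

\subsection{Almost abelian Lie algebras}
Let $\u$ be an abelian ideal of codimension one in $\g$. For any $e_0\notin\u$, the bracket is determined by $A=\ad_{e_0}|_\u$, and we write $\g=\R e_0\ltimes_A\u$. Let $\theta$ be the linear form with kernel $\u$ and $\theta(e_0)=1$. If $D$ is any endomorphism of $\g$ extending $A$, then
\begin{equation}\label{bracket}
[x,y]=\theta(x)Dy-\theta(y)Dx ,
\end{equation}
because both sides are skew-symmetric and they agree on $\u\times\u$ and on $\{e_0\}\times\u$.

\section{Characterization of hypercomplex almost abelian Lie algebras}\label{main}

The following statement is \cite[Theorem 3.2]{AB}, together with the extension property from \cite{Fr2}.

\begin{theorem}\label{char}
Let $\hcx$ be a hypercomplex structure on a Lie algebra $\g$ of dimension $4n$, and let $\u$ be an abelian ideal of codimension one. Then $\h=\u\cap J_1\u\cap J_2\u\cap J_3\u$ is an abelian ideal of $\g$. There is $e_0\notin\u$ such that the vectors $e_\al=J_\al e_0$ lie in $\u$ and the quaternionic subspace $\q=\operatorname{span}\{e_0,e_1,e_2,e_3\}$ is a complement of $\h$. Furthermore:
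\begin{enumerate}
\item[(i)] there are $\mu\in\R$ and $v_1,v_2,v_3\in\h$ with $[e_0,e_\al]=\mu e_\al+v_\al$ for $\al=1,2,3$;
\item[(ii)] $v_\al=J_\al v_0$ for a single $v_0\in\h$, and $v_\al=J_\be v_\ga$ whenever $(\al,\be,\ga)$ is a cyclic permutation of $(1,2,3)$;
\item[(iii)] $B=\ad_{e_0}|_\h$ is $\H$-linear.
\end{enumerate}
In fact, $A=\ad_{e_0}|_\u$ extends to an $\H$-linear endomorphism $D$ of $\g$.
\end{theorem}

With respect to $\u=\operatorname{span}\{e_1,e_2,e_3\}\oplus\h$, this says that
\begin{equation}\label{matrix}
A=\left[\begin{array}{c|c}\mu I_3&0\\ \hline J_1v_0\;\;J_2v_0\;\;J_3v_0&B\end{array}\right],
\qquad B\in\mathfrak{gl}(n-1,\H).
\end{equation}

\begin{proof}[Proof of Theorem \ref{char}]
The subspace $\p=J_1\u\cap J_2\u\cap J_3\u$ has codimension at most $3$, whereas $\h=\p\cap\u$ is a proper quaternionic subspace and so has codimension at least $4$. Hence we can pick $e_0\in\p\setminus\u$. Then $e_\al\in\u$ and $\p=\R e_0\oplus\h$. Thus $\h$ has codimension $4$, and $\g=\q\oplus\h$ since $e_0\notin\h$.

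Consider the graph $W=\{(x,Ax):x\in\u\}\subset\g\oplus\g$. If $x$ and $J_\al x$ both lie in $\u$, which is abelian and contains $J_\al e_0$, then \eqref{nij} reduces to
\begin{equation}\label{key}
0=N_{J_\al}(e_0,x)=Ax+J_\al AJ_\al x,\qquad\text{that is,}\qquad J_\al Ax=AJ_\al x .
\end{equation}
So $J_\al$ maps a hyperplane of $W$ into $W$, and adding $J_\al W$ to $W$ raises the dimension by at most one. Therefore
\[
4n-1\le\dim\H W\le(4n-1)+3 ,
\]
and divisibility by $4$ gives $\dim\H W=4n$. The first projection maps $\H W$ onto $\H\u=\g$, hence bijectively. Consequently $\H W$ is the graph of an $\H$-linear map $D$ extending $A$.

Since $D$ preserves $\u$ and is $\H$-linear, it preserves each $J_\al\u$, and hence both $\h$ and $\p$. The invariance of $\h$ shows that $\h$ is an ideal and gives (iii). The invariance of $\p$ gives $De_0=\mu e_0+v_0$ with $\mu\in\R$ and $v_0\in\h$, so that
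\[
[e_0,e_\al]=DJ_\al e_0=J_\al De_0=\mu e_\al+J_\al v_0 .
\]
This proves (i) and, as $J_\al=J_\be J_\ga$, also (ii).
\end{proof}

\begin{remark}\label{choice}
Any $e_0\in\p\setminus\u$ can be used. If a hyperhermitian inner product is given, one may take $e_0$ orthogonal to $\u$, because $J_\al e_0\perp e_0$. Then $\q\perp\h$, which is the orthogonal form of the theorem noted in \cite{AB}.
\end{remark}

\begin{remark}
Identity \eqref{key} also underlies the description of complex structures in \cite[Lemma 6.1]{LRV} and \cite[Lemma 3.1]{AO}. In \cite{Fr2}, the relevant feature of $\mathfrak{gl}(n,\H)$ is that it has no elements of real rank one or two, which is another consequence of divisibility by $4$. The new step here is to apply this divisibility to the span of the graph.
\end{remark}

\subsection{The Obata connection and the converse}
The map $D$ also yields the Obata connection, which was computed case by case in \cite[Proposition 3.7]{AB}. That such an extension gives a flat compatible connection was observed, for general structure groups, in \cite{Fr2}.

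\begin{proposition}\label{obata}
Let $\g=\R e_0\ltimes_A\u$ carry endomorphisms $\hcx$ satisfying \eqref{quat}, and suppose that $A$ extends to an $\H$-linear endomorphism $D$ of $\g$. Then $\hcx$ is a hypercomplex structure, and its Obata connection is flat and given by
\[
\nabla_xy=\theta(x)Dy .
\]
\end{proposition}

\begin{proof}
This left invariant connection is torsion-free by \eqref{bracket}, and every $\nabla_x$ commutes with every $J_\al$. When $[x,y]=\nabla_xy-\nabla_yx$ is substituted in \eqref{nij}, the terms cancel in pairs. So $\hcx$ is hypercomplex, and $\nabla$ is its Obata connection by uniqueness. The operators $\nabla_x$ are multiples of $D$, so they commute, and $\nabla_{[x,y]}=0$ because $[x,y]\in\u$. Hence the curvature vanishes.
\end{proof}

By Theorem \ref{char}, the proposition applies to every hypercomplex almost abelian Lie algebra. It also shows that every choice of $\mu,v_0,B$ in \eqref{matrix} occurs: on $\g=\H e_0\oplus\h$, the $\H$-linear map with $De_0=\mu e_0+v_0$ and $D|_\h=B$ extends that matrix.

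\section{Eight-dimensional Lie algebras and solvmanifolds}\label{eight}

\subsection{Classification of the Lie algebras}
We use the following result \cite[Proposition 1]{Fr1}: two almost abelian Lie algebras are isomorphic if and only if their matrices $A$ are conjugate up to a non-zero scalar. The next statement is \cite[Theorem 5.1]{AB}, and its proof is a condensed form of the case analysis given there.

\begin{corollary}\label{list}
Up to isomorphism, and without repetitions, the non-abelian $8$-dimensional almost abelian Lie algebras admitting a hypercomplex structure are given by the matrices
\begin{enumerate}
\item[(a)] $A=\mu I_3\oplus\left[\begin{smallmatrix}\lambda&-s\\ s&\lambda\end{smallmatrix}\right]^{\oplus2}$, where $s\ge0$ and either $\mu=1$, or $(\mu,\lambda)=(0,1)$, or $(\mu,\lambda,s)=(0,0,1)$;
\item[(b)] $A=[\mu]\oplus\left[\begin{smallmatrix}\mu&0\\ 1&\mu\end{smallmatrix}\right]^{\oplus3}$, where $\mu\in\{0,1\}$.
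\end{enumerate}
The unimodular ones are those with $3\mu+4\lambda=0$ in {\rm(a)} and $\mu=0$ in {\rm(b)}.
\end{corollary}

\begin{proof}
Here $B$ lies in $\mathfrak{gl}(1,\H)\cong\H$, so $B=\lambda I+sU$ with $s\geq0$ and $U^2=-I$. If $B\ne\mu I$, then $e_0-(B-\mu I)^{-1}v_0\in\p\setminus\u$ is an eigenvector of $D$, so we may assume $v_0=0$. If $v_0=0$, then $A$ has shape (a). In the remaining case, $B=\mu I$ and $v_0\ne0$, the basis $v_0,e_1,v_1,e_2,v_2,e_3,v_3$ gives shape (b). All these matrices occur by Proposition \ref{obata}, and rescaling yields the stated normalizations.

There are no repetitions, because $A$ is semisimple only in case (a), $\mu$ is its only real eigenvalue of odd multiplicity, and in (a) the other four eigenvalues are $\lambda\pm is$, each taken twice. The last assertion is the condition $\operatorname{tr}A=0$.
\end{proof}

\subsection{Flat hyper-K\"ahler solvmanifolds}
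As in \cite{AB}, let $G_5$ be the simply connected Lie group corresponding to case (a) with $(\mu,\lambda,s)=(0,0,1)$. The next result is \cite[Theorem 5.8]{AB}, where it is proved by matching twelve lattices with the twelve manifolds classified by Whitt \cite{Wh}. We instead place the deck group directly inside a copy of $G_5$. Realizing Bieberbach groups inside solvable Lie groups is a classical idea; see \cite{AA,Mo}.

We need only Bieberbach's first theorem \cite{Ch}: in a discrete cocompact group of Euclidean motions, the translations form a full lattice and the linear parts form a finite group.

\begin{theorem}\label{flat}
Every compact connected flat hyper-K\"ahler manifold $M$ of dimension $8$ is isomorphic to a solvmanifold $\Gamma\backslash G_5$ with an invariant hyper-K\"ahler structure.
\end{theorem}

\begin{proof}
Write $M=\Gamma\backslash V$, where $V=\H^2$ has its standard structure and $\Gamma$ is a discrete group of motions $(R,b):y\mapsto Ry+b$, with $R\in\operatorname{Sp}(2)$, acting freely. Let $T$ be its lattice of translations and $F$ its finite group of linear parts.

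Consider triples $(L,D,\theta)$ of the following kind: $L\subset V$ is a quaternionic line, $D$ is an $\H$-linear map which is zero on $L$ and an orthogonal complex structure on $L^\perp$, and $\theta\neq0$ is a linear form vanishing on $L^\perp$. Since $\theta\circ D=0$, the motions $(e^{\theta(b)D},b)$, $b\in V$, form a Lie group $G$. It acts simply transitively on $V$ and preserves the hyper-K\"ahler structure. Its Lie algebra is $V$ with the bracket \eqref{bracket}, so $G\cong G_5$. The map $g\mapsto g(0)$ identifies $V$ with $G$, equipped with a left invariant hyper-K\"ahler structure. It therefore suffices to find a triple for which $\Gamma\subset G$, that is,
\begin{equation}\label{goal}
R=e^{\theta(b)D}\qquad\text{for all }(R,b)\in\Gamma .
\end{equation}
If $F$ is trivial, take $\theta\ne0$ with $\theta(T)\subset2\pi\Z$, let $L^\perp$ be the quaternionic line in $\ker\theta$, and take any $D$ as above. Assume from now on that $F$ is non-trivial.

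If $(R,b)\in\Gamma$ and $R\ne I$, the absence of fixed points means that $b\notin\operatorname{Im}(I-R)$. Hence the kernel and the image of $I-R$ are orthogonal quaternionic lines. Given $R,S\in F\setminus\{I\}$, the element $S^{-1}R\in F$ fixes some $y\ne0$, and then $(I-R)y=(I-S)y$. If this vector is zero, the two kernels coincide; otherwise the two images coincide. In both cases the kernels are equal. Thus all non-trivial elements of $F$ have the same fixed line $L$.

Let $\pi$ be the orthogonal projection onto $L$. The map $(R,b)\mapsto\pi(b)$ is a homomorphism from $\Gamma$ onto a subgroup $\Lambda$ of $L$. If $\pi(b)=0$, then $b\in L^\perp$, which forces $R=I$. So there is a surjective homomorphism $\rho:\Lambda\to F$ with $R=\rho(\pi(b))$ for all $(R,b)\in\Gamma$. In particular, $F$ is an abelian subgroup of $\operatorname{Sp}(L^\perp)\cong\operatorname{Sp}(1)$. It therefore lies in a circle $\{e^{tD}\}$, with $D$ as above.

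Finally, $\Lambda$ is discrete. Indeed, for $m=|F|$ we have $m\Lambda\subset\pi(T)$, and $m\pi=\sum_{R\in F}R$ maps $T$ into itself, so $m^2\Lambda\subset T$. Hence $\Lambda$ has a $\Z$-basis $\{\lambda_i\}$ which is linearly independent over $\R$. Write $\rho(\lambda_i)=e^{t_iD}$, and choose a linear form $\theta$ with $\theta(\lambda_i)=t_i$ and $\theta|_{L^\perp}=0$. Then \eqref{goal} holds, and $\theta\ne0$ because $F$ is non-trivial.
\end{proof}

\end{document}
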